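\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sharp Asymptotics for Short Step Walks\\ in an Orthant of Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kroitor and Melczer found the dominant asymptotics for the number of walks of length $n$ in $\N^d$ whose steps come from a fixed zero drift set that is symmetric over all but one axis. We determine how far their formula extends when the dimension, the steps and the weights vary with $n$. We replace symmetry by a moment condition, which is necessary if all starting points are allowed, and prove the formula with an error term that is optimal up to an absolute constant. If $r$ axes are not symmetric and every coordinate moves with probability bounded below, the formula holds for $rd^2=o(n)$ and can fail otherwise. For mostly symmetric models we pass this threshold with a variational formula that covers every drift. It is asymptotically exact up to dimension $cn/\log n$, which is again the optimal order, and it is correct up to a factor $(n+1)^2(2\pi)^{d/2}$ with no restriction on the parameters.
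\end{abstract}

The asymptotic enumeration of lattice walks in an orthant $\N^d$ has been developed along two main lines. The first writes generating functions as diagonals of rational functions and applies analytic combinatorics in several variables~\cite{Melczer2021}. In this way Melczer and Mishna~\cite{MM}, Melczer and Wilson~\cite{MW}, and Kroitor and Melczer~\cite{KM} obtained explicit asymptotics for all short step models with at least $d-1$ axes of symmetry. The second is probabilistic: Denisov and Wachtel~\cite{DW} described the survival probability of a zero drift walk in a cone through a harmonic function, which is sometimes a polynomial~\cite{DEW}. Recent refinements include complete expansions for certain quadrant models~\cite{ENR} and the study of drifts tending to zero~\cite{HoangRaschel}.

All of these results keep $d$ fixed. The formulas of~\cite{MM,MW,KM} are explicit in every dimension, but they do not say how long a walk must be before they are accurate. Brownian exit exponents for high-dimensional cones were studied by Ben-Naim and Krapivsky~\cite{BK} and by Humbert and Raschel~\cite{HumbertRaschel}, and the latter ask how a cone affects a random walk when time and dimension grow together. We answer this question for the models of~\cite{KM} and for a larger class with no symmetry.

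\section{Symmetric and Balanced Step Sets}

A \emph{model} is a set $\mS\subset\{-1,0,1\}^d\setminus\{\mathbf 0\}$, with $d\ge2$, together with positive weights $(w_\bi)_{\bi\in\mS}$. We assume that every coordinate can both increase and decrease. Let $S(\one)$ be the total weight of all steps and $b_k$ the total weight of those with $i_k=1$. A walk is weighted by the product of its step weights. We write $s_n(\bx)$ for the total weight of the walks of length $n\geq1$ that start at $\bx$ and stay in $\N^d$, and $s_n=s_n(\mathbf 0)$.

A model is \emph{symmetric} over the $k$th axis if changing the sign of $i_k$ preserves its steps and weights. It is \emph{mostly symmetric} if this holds for all $k<d$, and \emph{highly symmetric} if it also holds for $k=d$. Its \emph{drift} is $\sum_\bi w_\bi\,\bi$. The result we improve is the following.

\begin{theorem}[Kroitor and Melczer~\cite{KM}; Melczer and Mishna~\cite{MM} in the highly symmetric case]
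\label{thm:KM}
For a fixed mostly symmetric model with zero drift, $s_n\sim K_n$ as $n\to\infty$, where
\[ K_n=S(\one)^n\, n^{-d/2}\,\frac{S(\one)^{d/2}}{\pi^{d/2}(b_1\cdots b_d)^{1/2}} . \]
\end{theorem}

Let $A$, $Q$ and $B$ be the total weights of the steps with $i_d=-1$, $0$ and $1$, and put $\rho=\max(1,\sqrt{A/B})$. Let $X=(X_1,\dots,X_d)$ be a random step whose law $\mu$ is proportional to $w_\bi\rho^{i_d}$. Unless the last coordinate has negative drift, $\mu(\bi)$ is simply $w_\bi/S(\one)$. Define
\[ v_k=\P(X_k\neq0),\qquad m_k=nv_k,\qquad m=\min_k m_k . \]
For zero drift models $v_k=2b_k/S(\one)$, so $K_n=S(\one)^n\prod_k\sqrt{2/(\pi m_k)}$.

We call a model \emph{balanced} if
\[ \sum_{\bi\in\mS}w_\bi\prod_{k\in I}i_k=0\qquad\text{for every nonempty } I\subset\{1,\dots,d\}. \]
In the language of orthogonal series, the coordinates of $X$ then form a multiplicative system. Balanced models have zero drift, and every model in Theorem~\ref{thm:KM} is balanced. A balanced model need not have any axis of symmetry: give weight $2$ to $(1,1),(-1,0),(0,-1)$ and weight $1$ to $(1,-1),(-1,1)$.

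\subsection{Our Results}

Unless we say otherwise, $C$, $c$ and all implied constants are positive and \emph{absolute}. They may change from line to line.

\begin{theorem}[Uniform Asymptotics]
\label{thm:uniform}
Consider a balanced model that is symmetric over at least $d-r$ axes, where $1\le r\le d$. If $m\ge Crd^2$ then, for every $\bx\in\N^d$,
\[ s_n(\bx)=S(\one)^n\prod_{k=1}^d\erf\left(\frac{x_k+1}{\sqrt{2m_k}}\right)\cdot\left(1+O\left(d\sqrt{r/m}\right)\right). \]
In particular, $s_n=K_n\big(1+O(d\sqrt{r/m})\big)$.
\end{theorem}

Theorem~\ref{thm:KM} is the case of a fixed model with $r=1$ and $\bx=\mathbf 0$. When the $v_k$ are bounded below, its conclusion persists for $d=o(n^{1/2})$, and it holds for every balanced model when $d=o(n^{1/3})$.

\begin{rem}
For a fixed balanced model and a fixed starting point, the leading term can also be deduced from~\cite[Theorem 1]{DW}, with harmonic function $\prod_k(x_k+1)$. The contribution of Theorem~\ref{thm:uniform} is the optimal uniform error bound.
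\end{rem}

In higher dimensions $K_n$ must be replaced. For $\bu\in(0,\infty)^{d-1}$, give the step $\bi$ the \emph{damped weight} $w_\bi\exp(-\sum_{k<d}u_k|i_k|)$, and let $A_\bu,Q_\bu,B_\bu$ be the resulting values of $A,Q,B$. By the ballot theorem, the walks from the origin whose last coordinate stays non-negative have total damped weight
\[ M_n(\bu)=\sum_{\substack{0\le l\le j\\ j+l\le n}}\frac{j-l+1}{j+1}\cdot\frac{n!}{j!\,l!\,(n-j-l)!}\,B_\bu^jA_\bu^lQ_\bu^{n-j-l}. \]
Define
\[ \omega(u)=\sqrt{4eu/\pi}\;e^{-2u},\qquad F_n(\bu)=M_n(\bu)\prod_{k<d}\omega(u_k),\qquad F_n^*=\sup_\bu F_n(\bu), \]
and
\[ \delta=\sum_{k<d}\frac1{m_k},\qquad \eta=\max_{\bi\in\mS}\ \sum_{k<d}|i_k|\,\frac{\log(m_k+2)}{m_k}. \]

\begin{theorem}[Variational Asymptotics]
\label{thm:var}
Consider a mostly symmetric model with any drift.
\begin{enumerate}
\item[(a)] For all $n$, all $d$ and all weights, $F_n^*\le s_n\le (n+1)^2(2\pi)^{(d-1)/2}F_n^*$.
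\item[(b)] If $\eta\le c$ then $F_n^*\le s_n\le e^{C\delta}F_n^*$. Here $c$ and $C$ depend only on an upper bound for $\rho$, so they are absolute for zero and positive drift.
\end{enumerate}
\end{theorem}

Part (a) gives $(s_n/F_n^*)^{1/n}\to1$ whenever $d=o(n)$. If the $v_k$ are bounded below and $\rho$ is bounded above, part (b) gives $s_n=F_n^*(1+O(d/n))$ for $d$ up to a constant multiple of $n/\log n$. The correction to Theorem~\ref{thm:KM} has a closed form well past the threshold $d\asymp\sqrt n$. Let
\[ Y=\sum_{k<d}\frac{X_k^2}{v_k},\qquad \sigma^2=\frac{\Var Y}{4n},\qquad \kappa=-\frac{\E[YX_d]}{2\sqrt{m_d}},\qquad \Phi(\kappa)=\int_0^\infty ye^{-y^2/2+\kappa y}\,dy . \]

\begin{corollary}
\label{cor:cross}
Along any sequence of mostly symmetric zero drift models with $n\to\infty$, $d=o(n^{2/3})$ and $\min_kv_k$ bounded away from zero,
\[ s_n\sim K_n\, e^{(\sigma^2-\kappa^2)/2}\,\Phi(\kappa). \]
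\end{corollary}

Our last theorem shows that the class of models and the error term in Theorem~\ref{thm:uniform} are optimal. It also shows that the order $n/\log n$, and a factor exponential in $d$ in Theorem~\ref{thm:var}(a), cannot be avoided.

\begin{theorem}[Optimality]
\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If a fixed model satisfies $s_n(\bx)\sim K_n\prod_k(x_k+1)$ for every $\bx\in\N^d$, then it is balanced.
\item[(b)] Let $d\ge4$, $1\le r\le d$ and $0<v\le3/4$. There is a balanced model, symmetric over at least $d-r$ axes and with $\min_kv_k=v$, such that $s_n\ge K_n\exp(cd\sqrt{r/m})$ whenever $m\ge Cr$. For $v=3/4$ all its weights are equal.
\item[(c)] If $n$ is large and $d\ge1+2n/\log n$, there is a highly symmetric model with all $v_k\ge1/2$ and $s_n\ge e^{-1}\pi^{(d-1)/2}F_n^*$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|llll|}
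\hline
Models & Range & Estimate & Result\\ \hline
balanced & $rd^2=o(n)$ (sharp) & $s_n\sim K_n$ & Theorem~\ref{thm:uniform}\\
mostly sym., zero drift & $d=o(n^{2/3})$ & $s_n\sim K_ne^{(\sigma^2-\kappa^2)/2}\Phi(\kappa)$ & Corollary~\ref{cor:cross}\\
mostly sym., bounded $\rho$ & $d\le cn/\log n$ (sharp) & $s_n\sim F_n^*$ & Theorem~\ref{thm:var}(b)\\
mostly sym. & all $d$ & $\log(s_n/F_n^*)=O(d+\log n)$ & Theorem~\ref{thm:var}(a)\\ \hline
\end{tabular}
\caption{The regimes when the $v_k$ are bounded below. Here $c$ depends on the bounds for the $v_k$ and $\rho$.}
\end{table}

Section~\ref{sec:clocks} describes the time change on which our arguments rest. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:balanced}, Theorem~\ref{thm:var} and Corollary~\ref{cor:cross} in Section~\ref{sec:mostly}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Time Changes and Lattice Path Enumeration}
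\label{sec:clocks}

We view each coordinate as a one-dimensional walk run by a random clock. The formula $K_n$ results from replacing every clock by its mean. Conditioning on staying in the orthant biases the clocks, and our task is to measure this bias.

\subsection{Walks on a Half-Line}

Let $W$ be the simple random walk from $0$, let $T$ be its hitting time of $-z$ for an integer $z\ge1$, and let $a_z(y)=\P(T>y)$ for real $y\ge0$. For integers $\ell\geq1$, the reflection principle and the hitting time theorem~\cite[Chapter III]{Feller} give
\begin{equation}
a_z(\ell)=\P(-z<W_\ell\le z),\qquad \P(T=\ell)=\frac z\ell\,\P(W_\ell=z)\le\frac{a_z(\ell)}{\ell},
\label{eq:hit}
\end{equation}
where the inequality uses unimodality of binomial coefficients. Thus $(\ell+1)a_z(\ell)$ is non-decreasing, and
\begin{equation}
a_z(y')\le a_z(y)\le\frac{y'+1}{\max(y,1)}\,a_z(y')\qquad(0\le y\le y').
\label{eq:reg}
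\end{equation}
Summing the de Moivre--Laplace approximation when $z\le\sqrt y$, and using the Berry--Esseen theorem when $z>\sqrt y$, gives
\begin{equation}
a_z(y)=\erf\big(z/\sqrt{2y}\big)\big(1+O(y^{-1/2})\big)\qquad(y\ge1),
\label{eq:erf}
\end{equation}
uniformly in $z$. For $a(\ell):=a_1(\ell)=2^{-\ell}\binom{\ell}{\lfloor\ell/2\rfloor}$, Wallis' inequalities give
\begin{equation}
\sqrt{\frac{2}{\pi(\ell+2)}}\le a(\ell)\le\min\left(\sqrt{\frac2{\pi\ell}},\ \frac1{\sqrt{\ell+1}}\right).
\label{eq:wallis}
\end{equation}
The function $\omega$ enters through the identity
\begin{equation}
\max_{u>0}\ \omega(u)e^{-uy}=\sqrt{\frac2{\pi(y+2)}}\qquad(y\ge0),
\label{eq:legendre}
\end{equation}
in which the maximum is attained at $u=1/(2y+4)$.

We use three standard tail bounds. A binomial variable with mean at least $2y$ is at most $y$ with probability at most $e^{-y/4}$. One with mean at most $y/4$ exceeds $y$ with probability at most $(e/4)^y$. Finally, for independent centred variables bounded by $1$ in absolute value and with total variance at most $V$, some partial sum exceeds $y$ in absolute value with probability at most $2e^{-y^2/(2V+y)}$ (Bernstein's maximal inequality).

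\subsection{Jump Chains and Clocks}

Let $X(1),X(2),\dots$ be independent copies of $X$, with natural filtration $(\mathcal F_t)$. The \emph{clock} of coordinate $k$ is $N_k(t)=\sum_{j\le t}X_k(j)^2$. Its \emph{jump chain} is the sequence of non-zero terms among $X_k(1),X_k(2),\dots$. The next lemma is a discrete analogue of Knight's theorem on orthogonal martingales~\cite{Knight}.

\begin{lemma}
\label{lem:knight}
In a balanced model the $d$ jump chains are independent, and each consists of independent uniform signs. Moreover, let $E=\bigcap_{k\in R}E_k$ have positive probability, where $E_k$ depends on finitely many terms of the $k$th jump chain. Given $E$ and $\mathcal F_{t-1}$, the law of $X(t)$ is at most $2^{|R|}\mu$.
\end{lemma}

\begin{proof}
Let $Z_k(t)$ be the probability that $E_k$ holds when the first $N_k(t)$ terms of the $k$th chain are continued by independent uniform signs. If coordinate $k$ moves at time $t$, the two possible values of $Z_k(t)$ are non-negative and have average $Z_k(t-1)$. Hence
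\[ Z_k(t)=Z_k(t-1)\big(1+\alpha_k(t)X_k(t)\big) \]
for an $\mathcal F_{t-1}$-measurable $\alpha_k(t)\in[-1,1]$. Expanding the product and using balance shows that $\prod_{k\in R}Z_k(t)$ is a bounded martingale. Every clock tends to infinity, so its limit is the indicator of $E$. Therefore $\P(E\mid\mathcal F_t)=\prod_{k\in R}Z_k(t)$. The case $t=0$ is the first claim. For the second, the conditional law of $X(t)$ has density $\prod_{k\in R}(1+\alpha_k(t)i_k)\le2^{|R|}$ with respect to $\mu$.
\end{proof}

The jump chains need not be independent of the clocks. However, the jump chains of the \emph{symmetric} coordinates remain independent and uniform after conditioning on all clocks and all other coordinates. In particular, for a mostly symmetric model with any drift,
\begin{equation}
s_n=\sum_{\mathsf w}w(\mathsf w)\prod_{k<d}a(N_k),\qquad F_n(\bu)=\sum_{\mathsf w}w(\mathsf w)\prod_{k<d}\omega(u_k)e^{-u_kN_k}.
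\label{eq:sums}
\end{equation}
Both sums run over the walks $\mathsf w$ of length $n$ from the origin whose last coordinate stays non-negative. Here $w(\mathsf w)$ is the weight of $\mathsf w$ and $N_k$ is the number of its steps that move coordinate $k$.

\section{Asymptotics of Balanced Models}
\label{sec:balanced}

Fix a model and a point $\bx$ as in Theorem~\ref{thm:uniform}, and a set $R$ of $r$ coordinates containing the non-symmetric ones. Let $T_k$ be the first time at which the partial sums of the $k$th jump chain equal $-(x_k+1)$, and let $f_k(y)=\P(T_k>y)=a_{x_k+1}(y)$. We compare
\[ \tau=\min\{t:N_k(t)=T_k\text{ for some }k\in R\}\qquad\text{and}\qquad\Theta=\min_{k\in R}T_k/v_k . \]
Thus $\tau$ is the first time that a coordinate in $R$ is negative, and $\Theta$ is its analogue for deterministic clocks. Put $q(t)=\P(\tau>t)$ and $\Pi(t)=\P(\Theta>t)$. Lemma~\ref{lem:knight} gives $\Pi(t)=\prod_{k\in R}f_k(v_kt)$. Since $v_k\le1$, inequality~\eqref{eq:reg} implies
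\begin{equation}
\Pi(t)\le\left(2\,\frac{t'+1}{t+1}\right)^r\Pi(t')\qquad(0\le t\le t').
\label{eq:double}
\end{equation}

\paragraph{Standing assumptions}
Let $h=\lfloor n/2\rfloor$ and $\gamma_0=C_2\sqrt{r/m}$, where the large absolute constant $C_2$ is fixed in Lemma~\ref{lem:clock}. By choosing the constant in Theorem~\ref{thm:uniform} large we may assume $d\gamma_0\le1/4$. Then $m\ge r^3$, so
\begin{equation}
\gamma m\ge C_2r^2\qquad\text{and}\qquad\gamma^2m\ge C_2^2r\qquad\text{for all }\gamma\ge\gamma_0 .
\label{eq:gamma}
\end{equation}

\subsection{Clock Estimates}

The steps after time $\lfloor t/2\rfloor$ are independent of $\{\tau>\lfloor t/2\rfloor\}$. So, for every coordinate $k$ and integer $t\ge1$,
\begin{equation}
\P\big(\tau>t,\ N_k(t)\le v_kt/4\big)\le q(\lfloor t/2\rfloor)\,e^{-v_kt/16}.
\label{eq:slow}
\end{equation}
This yields a rough bound that holds at all times.

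\begin{lemma}
\label{lem:rough}
For every integer $t\ge0$ we have $q(t)\le(Cr)^r\Pi(t)$. There is an absolute constant $C_1$ such that $q(t)\le C^r\Pi(t)$ if $v_kt\ge C_1r^2$ for all $k\in R$.
\end{lemma}

\begin{proof}
Choose $C_1\ge16$ so that $r4^re^{-C_1r/16}\le1/2$ for all $r\ge1$. For $t\geq1$ let $t'=\lfloor t/2\rfloor$ and $R_t=\{k\in R:v_kt\ge C_1r\}$. If $\tau>t$, then either $T_k>v_kt/4$ for all $k\in R_t$ or the event in~\eqref{eq:slow} occurs for some $k\in R_t$. Hence
\[ q(t)\le\prod_{k\in R_t}f_k(v_kt/4)+q(t')\sum_{k\in R_t}e^{-v_kt/16}. \]
By~\eqref{eq:reg}, $f_k(v_kt/4)\le8f_k(v_kt)$ for $k\in R_t$, and $1\le2C_1rf_k(v_kt)$ for $k\in R\setminus R_t$. Also $\Pi(t')\le4^r\Pi(t)$. Therefore
\[ q(t)/\Pi(t)\le(2C_1r)^r+\tfrac12\,q(t')/\Pi(t'), \]
and induction from $q(0)=\Pi(0)=1$ gives $q(t)\le2(2C_1r)^r\Pi(t)$. Under the extra hypothesis $R_t=R$, and the first display gives $q(t)/\Pi(t)\le8^r+2r(8C_1r)^re^{-r^2}\le C^r$.
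\end{proof}

Define the relative clock deviation $D_k=\max_{t\le n}|N_k(t)-v_kt|/m_k$. We show that its tail on the survival event is Gaussian beyond $\gamma_0$, however small the probability of survival may be.

\begin{lemma}
\label{lem:clock}
If $C_2$ is large enough then, for every $1\le k\le d$ and $\gamma_0\le\gamma\le1/2$,
\[ \P(\tau>h,\ D_k>\gamma)\le e^{-c\gamma^2m}\,\Pi(n).\]
Furthermore, $\P(\tau\le h,\ \Theta>n)\le e^{-cm}\,\Pi(n)$.
\end{lemma}

\begin{proof}
Let $t_i=\lfloor n2^{-i}\rfloor$, so that $\Pi(t_i)\le2^{(i+2)r}\Pi(n)$ by~\eqref{eq:double}. Let $I$ be the least integer with $2^{-I}\le\gamma/16$. Let $\mathcal B(k,\gamma)$ be the union of the following events.
\begin{enumerate}
\item[(i)] For some $0\le i<I$, we have $\tau>t_{i+1}$ and a partial sum of the variables $X_k(t)^2-v_k$, $t_{i+1}<t\le t_i$, exceeds $2^{-i/4}\gamma m_k/16$ in absolute value.
\item[(ii)] We have $\tau>t_{I+r}$ and $N_k(t_I)-N_k(t_{I+r})>\gamma m_k/4$.
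\item[(iii)] We have $\Theta>n/16$ and $N_k(t_{I+r})>\gamma m_k/4$.
\end{enumerate}
In (i), for each $i$, and in (ii), the two conditions concern disjoint sets of steps and are independent.

For (i), note that $v_jt_I\ge\gamma m/32-1\ge C_1r^2$ for all $j$, by~\eqref{eq:gamma}. Lemma~\ref{lem:rough} then gives
\begin{equation}
q(t_{i+1})\le(C2^i)^r\,\Pi(n)\qquad(0\le i<I).
\label{eq:qti}
\end{equation}
The $i$th block has variance at most $2^{-i}m_k$, and $2^i\le16/\gamma$. So Bernstein's inequality bounds the probability of its deviation by $2\exp(-c2^{i/2}\gamma^2m)$.

For (ii), Lemma~\ref{lem:rough} gives $q(t_{I+r})\le(Cr2^r/\gamma)^r\Pi(n)\le e^{Cr^2+r/\gamma}\Pi(n)$. The clock increment is binomial with mean at most $\gamma m_k/16$, so it exceeds $\gamma m_k/4$ with probability at most $e^{-c\gamma m}$.

For (iii), condition on $\Theta>n/16$, an event of probability at most $32^r\Pi(n)$. By Lemma~\ref{lem:knight}, $N_k(t_{I+r})$ is then stochastically dominated by a binomial variable with mean at most $2^rv_kt_{I+r}\le\gamma m_k/16$.

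Altogether
\[ \frac{\P(\mathcal B(k,\gamma))}{\Pi(n)}\le\sum_{i\ge0}2(C2^i)^re^{-c2^{i/2}\gamma^2m}+\big(e^{Cr^2+r/\gamma}+32^r\big)e^{-c\gamma m}, \]
with constants that do not depend on $C_2$. By~\eqref{eq:gamma}, the right side is at most $e^{-c'\gamma^2m}$, for an absolute $c'>0$, once $C_2$ is large.

Now suppose that $\Theta>n/16$ and $\mathcal B(k,\gamma)$ fails. Add the bounds for the blocks, using $v_kt_I\le\gamma m_k/16$ and $\sum_{i\geq0}2^{-i/4}<8$. This gives $|N_k(t)-v_kt|\le\gamma m_k$ for all $t\le\min(\tau,n)$, and for all $t\le n$ if $\tau>h=t_1$. On the other hand, if $\tau>h$ and $\Theta\le n/16$ then $N_j(h)\le v_jh/4$ for some $j\in R$. By~\eqref{eq:slow} and~\eqref{eq:qti} this has probability at most $rC^re^{-m/64}\Pi(n)$. The first claim follows.

If $\tau\le h$ and $\Theta>n$ then $N_j(\tau)=T_j>m_j$ for some $j\in R$. Thus $N_j(\tau)-v_j\tau>m_j/2$, and $\mathcal B(j,1/2)$ occurs. Summing over $j$ proves the second claim.
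\end{proof}

\subsection{Extracting the Dominant Term}

\begin{proposition}
\label{prop:R}
Under the standing assumptions, $q(n)=\Pi(n)(1+O(r\gamma_0))$.
\end{proposition}

\begin{proof}
For $k\in R$ let $\mathcal C_k=\{\tau>h,\ \gamma_0m_k<|T_k-m_k|\le m_kD_k\}$. The symmetric difference of $\{\tau>n\}$ and $\{\Theta>n\}$ is contained in
\[ \{|\Theta-n|\le\gamma_0n\}\ \cup\ \{\tau\le h,\ \Theta>n\}\ \cup\ \bigcup_{k\in R}\mathcal C_k . \]
Indeed, if $\tau>n$ and $\Theta<(1-\gamma_0)n$ then $N_k(n)<T_k<(1-\gamma_0)m_k$ for some $k\in R$. If $h<\tau\le n$ and $\Theta>(1+\gamma_0)n$ then $(1+\gamma_0)m_k<T_k\le N_k(n)$ for some $k\in R$.

By~\eqref{eq:reg}, the first event has probability at most
\[ \Pi((1-2\gamma_0)n)-\Pi((1+\gamma_0)n)\le\big((1+8\gamma_0)^r-1\big)\Pi(n)=O(r\gamma_0)\Pi(n). \]
The second is covered by Lemma~\ref{lem:clock}.

For $\mathcal C_k$, condition on $\mathcal F_h$ and on the whole clock $N_k$. This determines $D_k$ and whether $\tau>h$. As $\E X_k=0$, the jumps of coordinate $k$ after time $h$ are still independent uniform signs. On $\{\tau>h\}$, inequality~\eqref{eq:hit} therefore shows that $T_k$ takes any value $\ell>N_k(h)$ with conditional probability at most $1/(\ell-N_k(h))$.

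If $\gamma_0<D_k\le1/8$ then at most $3m_kD_k$ integers $\ell$ satisfy $|\ell-m_k|\le m_kD_k$, and each has $\ell-N_k(h)\ge m_k/4$. So, with $D_k'=\min(D_k,1/2)$, the conditional probability of $\mathcal C_k$ is at most $12D_k'$. This is trivially true also when $D_k>1/8$. Lemma~\ref{lem:clock} now gives
\[ \P(\mathcal C_k)\le12\,\E[D_k';\,D_k>\gamma_0,\ \tau>h]\le12\left(\gamma_0+\int_{\gamma_0}^{1/2}e^{-c\gamma^2m}d\gamma\right)\Pi(n)=O(\gamma_0)\Pi(n).\qedhere \]
\end{proof}

It remains to restore the symmetric coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Enlarging the constant in the theorem, we may assume $q(n)\ge\Pi(n)/2$. Let $\P^*$ and $\E^*$ be conditional on $\tau>n$, and let $G_k=f_k(N_k(n))/f_k(m_k)$. Averaging over the jump chains outside $R$ gives
\[ s_n(\bx)=S(\one)^n\,q(n)\prod_{k\notin R}f_k(m_k)\cdot\E^*\prod_{k\notin R}G_k . \]
By Proposition~\ref{prop:R} and~\eqref{eq:erf}, it suffices to show that the expectation is $1+O(d\gamma_0)$.

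Lemma~\ref{lem:clock} gives $\P^*(D_k'>\gamma)\le2e^{-c\gamma^2m}$ for all $\gamma\ge\gamma_0$. Integrating, and using $d\le\sqrt m$ and $d\gamma_0\le1/4$, we get
\[ \E^*D_k'=O(\gamma_0),\qquad \E^*e^{8dD_k'}=1+O(d\gamma_0). \]
By~\eqref{eq:reg} we have $G_k\ge1-2D_k'-1/m$. The lower bound follows from $\prod G_k\ge1-\sum(1-G_k)_+$.

Again by~\eqref{eq:reg}, $G_k\le e^{8D_k'+4/m}$ if $N_k(n)>m_k/4$, and $G_k\le m_k+1$ always. Using~\eqref{eq:slow}, \eqref{eq:qti} and $r\le d\le\sqrt{m_k}$,
\[ \E^*G_k^d\le1+O(d\gamma_0)+(m_k+1)^dC^re^{-m_k/16}=1+O(d\gamma_0). \]
H\"older's inequality gives the upper bound. The statement about $K_n$ follows because $\erf(1/\sqrt{2m_k})=\sqrt{2/(\pi m_k)}\,(1+O(1/m))$.
\end{proof}

\section{Asymptotics of Mostly Symmetric Models}
\label{sec:mostly}

Fix a mostly symmetric model. Comparing the sums in~\eqref{eq:sums} term by term, using~\eqref{eq:wallis} and~\eqref{eq:legendre}, shows that $F_n^*\le s_n$. So only the upper bounds in Theorem~\ref{thm:var} need proof.

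\subsection{A Bound in All Dimensions}

The quantity $F_n^*$ is a mean-field approximation to $s_n$, of the kind studied by Chatterjee and Dembo~\cite{CD} and Eldan~\cite{Eldan}. In the spirit of Eldan's stochastic control argument, we generate a Gibbs measure sequentially and account for its entropy along the way.

\begin{proof}[Proof of Theorem~\ref{thm:var}(a)]
Fix a sequence $y\in\{-1,0,1\}^n$ that occurs as the sequence of last coordinates of the steps of a walk in~\eqref{eq:sums}. Let $s^y$ and $F^y(\bu)$ be the parts of the two sums coming from such walks. We claim that
\begin{equation}
s^y\le(2\pi)^{(d-1)/2}\sup_\bu F^y(\bu).
\label{eq:claim}
\end{equation}
The function $F^y$ depends only on how many entries of $y$ equal $1$ and how many equal $-1$. This splits the sequences into at most $(n+1)^2$ classes, and by~\eqref{eq:claim} each class contributes at most $(2\pi)^{(d-1)/2}F_n^*$ to $s_n$. So the claim suffices.

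Choose a walk with last coordinates $y$ with probability $w(\mathsf w)\prod_{k<d}a(N_k)/s^y$. Let $\nu_t$ be the conditional law of its $t$th step given the earlier ones, and let $L_k=\sum_t\nu_t(i_k\ne0)$. The chain rule for entropy gives
\[ \log s^y=\E\left[\sum_{k<d}\log a(N_k)+\sum_{t=1}^n\sum_\bi\nu_t(\bi)\log\frac{w_\bi}{\nu_t(\bi)}\right]. \]
For every outcome and every $\bu$, Jensen's inequality gives
\[ \sum_\bi\nu_t(\bi)\log\frac{w_\bi}{\nu_t(\bi)}\le\sum_{k<d}u_k\nu_t(i_k\ne0)+\log\sum_{\bi:\,i_d=y_t}w_\bi e^{-\sum_{k<d}u_k|i_k|}. \]
Summed over $t$, the right side equals $\log F^y(\bu)-\sum_k\log(\omega(u_k)e^{-u_kL_k})$. Since the inequality holds for each outcome, we may take $u_k=1/(2L_k+4)$. Then~\eqref{eq:wallis} and~\eqref{eq:legendre} yield
\[ \log s^y\le\log\sup_\bu F^y(\bu)+\frac12\sum_{k<d}\E\log\frac{\pi(L_k+2)}{2(N_k+1)}. \]
A Bernoulli variable $\xi$ with mean $p$ has $\E e^{-\xi}\le e^{-p/2}$. Applying this one step at a time gives $\E e^{L_k/2-N_k}\le1$. As
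\[ \frac{L_k+2}{2(N_k+1)}=1+\frac{L_k/2-N_k}{N_k+1}\le1+e^{L_k/2-N_k}, \]
each expected logarithm is at most $\log2\pi$. This proves~\eqref{eq:claim}.
\end{proof}

\subsection{Fluctuations at the Saddle Point}

In this subsection constants may depend on an upper bound for $\rho$, and $\eta$ is assumed small in terms of them. Every coordinate is moved by some step, so all $m_k$ with $k<d$ are large. Let $\eta_0=\min(\eta,\delta)$ and $\mathcal U=\prod_{k<d}[1/(4m_k),1/m_k]$. For $\bu\in\mathcal U$, let $\rho_\bu$ and $\mu_\bu$ be the analogues of $\rho$ and $\mu$ for the damped weights. They are continuous in $\bu$, and for all $\bi\in\mS$
\begin{equation}
\sum_{k<d}u_k|i_k|\le\eta_0,\qquad|\log(\rho_\bu/\rho)|\le\eta_0/2,\qquad|\log(\mu_\bu(\bi)/\mu(\bi))|\le2\eta_0 .
\label{eq:tilt}
\end{equation}
Let $\P_\bu$, with expectation $\E_\bu$, choose a walk counted by $M_n(\bu)$ with probability proportional to its damped weight. Its steps $X(1),\dots,X(n)$ are dependent, but additive statistics concentrate as if they were not.

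\begin{lemma}
\label{lem:mgf}
Let $\bu\in\mathcal U$ and $\phi:\mS\to[-1,1]$. Put $V=n\int\phi^2d\mu_\bu$ and $\Sigma=\sum_{t\le n}\phi(X(t))-n\int\phi\,d\mu_\bu$. Then
\[ \E_\bu e^{\Sigma}\le Ce^{2V}\qquad\text{and}\qquad\E_\bu\cosh\Sigma\le\exp\big(C(V+\|\phi\|_\infty^2)\big). \]
\end{lemma}

\begin{proof}
For a sequence of $n$ steps, let $J$ count those with $i_d\ne0$, let $U$ count those with $i_d=1$, and let $H=2U-J$ be the final height. Put
\[ \chi=\frac{(H+1)_+}{U+1}\,\rho_\bu^{-H}. \]
Let $\E$ refer to independent steps with law $\mu_\bu$, and $\E'$ to independent steps with law $\mu'$ proportional to $e^\phi\mu_\bu$. By the ballot theorem, $\E_\bu\Psi=\E[\Psi\chi]/\E\chi$ for any symmetric function $\Psi$ of the steps. Since $e^\phi\le1+\phi+\phi^2$,
\[ \E_\bu e^\Sigma\le e^V\,\E'\chi/\E\chi . \]
For the first bound it is enough to prove $\E'\chi\le C\sqrt{1+V}\,\E\chi$.

Let $\bar m=1+\E J$. Let $\beta\ge0$ and $\beta'$ be the means of $i_d$ given $i_d\ne0$ under $\mu_\bu$ and $\mu'$. Given $J$, the height $H$ is a sum of $J$ independent signs with mean $\beta$ or $\beta'$. By the Cauchy--Schwarz inequality,
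\[ |\beta'-\beta|\le C\,\E\big[|\phi(X(1))|\ \big|\ X_d(1)\ne0\big]\le C\sqrt{\min(1,V/\E J)}\le C\sqrt{(1+V)/\bar m}. \]
A binomial variable $J$ with mean $y$ has $\E[1/((J+1)(J+2))]\le y^{-2}$. Together with Jensen's inequality and $e^{-2}\le\mu'/\mu_\bu\le e^2$, this shows that $(J+1)^{-\alpha}$ has mean of order $\bar m^{-\alpha}$ under both laws, for $0\le\alpha\le2$. When $H\ge0$ we have $J/2\le U\le J$. Therefore
\begin{equation}
\E'\chi\le2\,\E'\frac{J|\beta'|+\sqrt J+1}{J+1}\le C\left(\beta+\sqrt{(1+V)/\bar m}\right).
\label{eq:chi}
\end{equation}

If $\rho_\bu=1$ then $\E[(H+1)_+\mid J]\ge\max(J\beta+1,c\sqrt{J+1})$, the second bound by comparison with $\beta=0$. So $\E\chi\ge c(\beta+\bar m^{-1/2})$, as needed.

If $\rho_\bu>1$ then $\beta=0$. Put $L=1+1/\log\rho_\bu$, so that $\sum_{j\ge0}(j+1)\rho_\bu^{-j}\le L^2$. Given $J$, each value $0\le j\le\min(\sqrt J,L)$ of the parity of $J$ is taken by $H$ with probability at least $c/\sqrt{J+1}$, and has $\rho_\bu^{-j}\ge1/(e\rho_\bu)$. Thus $\E[\chi\mid J]\ge c(J+1)^{-3/2}\min(J+1,L^2)$. This bound decreases in $J$, and $J+1\le2\bar m$ with probability at least $1/2$, so
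\[ \E\chi\ge c\,\bar m^{-3/2}\min(\bar m,L^2). \]
Here $|\beta'|\le\tanh1$, so under $\E'$ every value of $H$ has conditional probability at most $C/\sqrt{J+1}$. This gives $\E'\chi\le C\bar m^{-3/2}L^2$. With~\eqref{eq:chi}, the first bound is proved.

Let $V'=V+\|\phi\|_\infty^2$, which we may assume positive. If $V'\ge1$, the second bound follows from the first. Otherwise apply the first bound to $\pm\phi/\sqrt{V'}$, and use $\cosh\Sigma-1\le V'\cosh(\Sigma/\sqrt{V'})$.
\end{proof}

The numbers $\varepsilon_k(\bu)=2nu_k\,\mu_\bu(i_k\ne0)-1$ measure how far $\bu$ is from a saddle point.

\begin{proposition}
\label{prop:saddle}
If $\eta\le c$, $\bu\in\mathcal U$ and $|\varepsilon_k(\bu)|\le1/4$ for all $k<d$, then
\[ s_n\le F_n(\bu)\exp\Big(C\delta+2\sum_{k<d}\varepsilon_k(\bu)^2\Big). \]
\end{proposition}

\begin{proof}
All indices below are less than $d$. By~\eqref{eq:sums}, $s_n/F_n(\bu)=\E_\bu\prod_kG_k$, where now $G_k=a(N_k)e^{u_kN_k}/\omega(u_k)$. Put $y_k=2u_kN_k-1$ and
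\[ z_k=y_k-\varepsilon_k=2u_k\big(N_k-n\mu_\bu(i_k\ne0)\big). \]
For $y\ge-1/2$ we have $y-\log(1+y)\le\min(y^2,|y|)\le\log\cosh2y$. So if $y_k\ge-1/2$, then~\eqref{eq:wallis} and convexity of $\log\cosh$ give
\[ G_k^2\le e^{4u_k}\frac{e^{y_k}}{1+y_k}\le e^{4u_k}\cosh2y_k\le e^{4u_k+4\varepsilon_k^2}\cosh4z_k . \]
If $y_k<-1/2$ then $z_k<-1/4$, and $a(N_k)\le1$ gives $G_k^2\le e^{4u_k}/u_k$. By the Cauchy--Schwarz inequality and $\sum u_k\le\delta$, it is enough to bound each of
\[ P_1=\E_\bu\prod_k\cosh4z_k\qquad\text{and}\qquad P_2=\E_\bu\prod_k\big(1+u_k^{-1}\mathbf 1_{\{z_k<-1/4\}}\big) \]
by $e^{C\delta}$.

Let $\zeta$ be a vector of independent uniform signs, so that $\prod_k\cosh4z_k=\E_\zeta\cosh(4\sum\zeta_kz_k)$. Lemma~\ref{lem:mgf} with $\phi(\bi)=8\sum\zeta_ku_k|i_k|$, for which $\|\phi\|_\infty\le8\eta_0$, gives
\[ P_1\le e^{C\delta}\,\E_\zeta\exp(C\zeta^T\Gamma\zeta),\qquad\text{where }\Gamma_{jk}=nu_ju_k\,\mu_\bu(i_ji_k\ne0). \]
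The matrix $\Gamma$ is positive semidefinite with non-negative entries. Since $nu_k\mu_\bu(i_k\ne0)\le1$, its trace is at most $\delta$. By~\eqref{eq:tilt} its row sums, and hence its eigenvalues, are at most $\eta$. If $g$ is a standard Gaussian vector and $4C\eta\le1$, then $\cosh x\le e^{x^2/2}$ gives
\[ \E_\zeta e^{C\zeta^T\Gamma\zeta}=\E_g\E_\zeta e^{\sqrt{2C}\,\zeta^T\Gamma^{1/2}g}\le\E_ge^{Cg^T\Gamma g}=\det(\mathrm{Id}-2C\Gamma)^{-1/2}\le e^{2C\delta}. \]

For $P_2$, take a nonempty set $I$ of indices and put
\[ \lambda=\sum_{k\in I}\log(1/u_k),\qquad\phi(\bi)=-24\sum_{k\in I}u_k\log(1/u_k)|i_k|. \]
As $u_k\log(1/u_k)\le2\log(m_k+2)/m_k$, we have $\|\phi\|_\infty\le48\eta$. Hence $V\le48\eta\cdot24\lambda\le\lambda/2$ for small $\eta$. If $z_k<-1/4$ for all $k\in I$ then $\Sigma>3\lambda$. By Lemma~\ref{lem:mgf} and Markov's inequality this has probability at most $Ce^{-2\lambda}=C\prod_{k\in I}u_k^2$, where we may take $C\geq1$. Expanding the product,
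\[ P_2\le1+C\sum_{I\ne\emptyset}\prod_{k\in I}u_k\le1+C(e^\delta-1)\le e^{C\delta}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}(b)]
By~\eqref{eq:tilt}, the continuous map $\bu\mapsto\big(1/(2n\mu_\bu(i_k\ne0))\big)_{k<d}$ sends $\mathcal U$ to itself when $e^{2\eta}\le2$. Brouwer's theorem gives a fixed point. All $\varepsilon_k$ vanish there, and Proposition~\ref{prop:saddle} applies.
\end{proof}

\subsection{The Crossover Formula}

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
Scale the weights so that $S(\one)=1$, and allow constants to depend on the lower bound for the $v_k$. Take $u_k=1/(2m_k)$. We have $\eta\to0$ and $\delta=O(d/n)$, and~\eqref{eq:tilt} gives $\sum\varepsilon_k^2=O(d^3/n^2)=o(1)$. So Proposition~\ref{prop:saddle} yields
\begin{equation}
s_n\sim F_n(\bu)\sim M_n(\bu)\,e^{(d-1)/2}\prod_{k<d}\sqrt{2/(\pi m_k)}.
\label{eq:cross}
\end{equation}
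The damping factor of a step is $e^{-Y/(2n)}$, where $0\le Y=O(d)$ and $\E Y=d-1$. Put $\theta=\frac12\log(B_\bu/A_\bu)$ and $\Lambda=\E e^{-Y/(2n)-\theta X_d}$. Taylor expansion gives $\theta=\kappa/\sqrt{m_d}+O(d^2/n^2)=O(d/n)$ and
\[ n\log\Lambda=-\frac{d-1}2+\frac n2\Var\Big(\frac Y{2n}+\theta X_d\Big)+O\Big(\frac{d^3}{n^2}\Big)=-\frac{d-1}2+\frac{\sigma^2-\kappa^2}2+o(1). \]
With $J,U,H$ as in Lemma~\ref{lem:mgf},
\[ M_n(\bu)=\Lambda^n\,\E_0\left[\frac{(H+1)_+}{U+1}\,e^{\theta H}\right], \]
where under $\E_0$ the last coordinate takes independent steps, equal to each of $\pm1$ with probability $\sqrt{A_\bu B_\bu}/\Lambda$. Let $m'=\E_0J=m_d(1+O(d/n))$, and let $\kappa'=\theta\sqrt{m'}=\kappa+O(d^2n^{-3/2})$. Note that $\kappa'=o(n^{1/6})$.

Choose $\epsilon\to0$ with $\epsilon n^{1/6}/(|\kappa'|+\log n)\to\infty$. The event that $|H|>\epsilon n^{2/3}$ or $|J-m'|>n^{2/3}$ has probability $O(e^{-c\epsilon^2n^{1/3}})$. Since $\E_0e^{2\theta H}\le e^{C\kappa'^2}$, the Cauchy--Schwarz inequality shows that it contributes less than any power of $n$ to the expectation. Outside this event $U+1\sim m'/2$. Stirling's formula shows that, given $J$, the height $H$ takes each remaining value $j$ of the parity of $J$ with probability $(1+o(1))\sqrt{2/(\pi m')}\,e^{-j^2/(2m')}$, uniformly.

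Now $2(j+1)=\int_j^{j+2}y\,dy$, and $e^{-y^2/(2m')+\theta y}$ varies by a factor $1+o(1)$ on $[j,j+2]$. Summing over $j$ gives
\[ \frac{M_n(\bu)}{\Lambda^n}\sim\sqrt{\frac2{\pi m'}}\cdot\frac1{m'}\int_0^\infty ye^{-y^2/(2m')+\theta y}dy=\sqrt{\frac2{\pi m'}}\,\Phi(\kappa'). \]
The discarded event and the omitted ends of the integral are negligible because $\Phi(\kappa')\ge c/(1+\kappa'^2)$. Finally $(\log\Phi)'(x)=O(1+|x|)$, so $\Phi(\kappa')\sim\Phi(\kappa)$. Substitution into~\eqref{eq:cross} finishes the proof.
\end{proof}

\section{Extremal Models}
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We have $s_{n+1}(\bx)=\sum_\bi w_\bi s_n(\bx+\bi)$, where $s_n$ is zero outside $\N^d$. The product $\prod_k(x_k+1+i_k)$ also vanishes when $\bx+\bi\notin\N^d$. Dividing by $K_n$ and letting $n\to\infty$ gives
\[ S(\one)\prod_k(x_k+1)=\sum_\bi w_\bi\prod_k(x_k+1+i_k) \]
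on $\N^d$. This is therefore an identity of polynomials in the variables $x_k+1$, and comparing coefficients shows that the model is balanced.
\end{proof}

The next construction enlarges a three-dimensional example from~\cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $p\geq r/12$ be the largest odd integer not exceeding $\min(r,d/4)$. Split the coordinates into $p$ \emph{leaders}, $\lfloor(d-p-1)/2\rfloor\ge d/8$ \emph{pairs}, and one or two remaining coordinates, which always take independent uniform signs. Independently, a step is \emph{active} with probability $4v/3$. In an inactive step the leaders and pairs do not move. In an active step the leaders take independent uniform signs. The pairs are then independent and uniform on $\{(\pm1,\pm1)\}$ if most leaders equal $-1$, and on $\{(\pm1,0),(0,\pm1)\}$ otherwise.

Use these probabilities as weights. The model is symmetric over every axis that is not a leader, and nonempty products of distinct leaders have mean zero, so it is balanced. Paired coordinates have $v_k=v$, and the others have $v_k>v$. If $v=3/4$ then all steps are equally likely.

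Let $\P^*$ be the law obtained by first choosing the active times, $J$ in number, and then conditioning the leaders to stay non-negative. The conditioning event has probability $a(J)^p$, and each leader has $N_k(n)=J$. So $s_n=\E^*\prod_{k\le d}a(N_k(n))$. Put $y_k=\E^*N_k(n)$. By~\eqref{eq:wallis} and convexity of $\prod_k(y_k+2)^{-1/2}$,
\begin{equation}
\log\frac{s_n}{K_n}\ge\frac12\sum_k\log\frac{m_k}{y_k+2}\ge\sum_k\frac{m_k-y_k-2}{2m_k}.
\label{eq:jensen}
\end{equation}
Unpaired coordinates have $y_k=m_k$.

Given $J$, the leaders are independent under $\P^*$. Let $\beta_t$ be the mean of the $t$th jump of a leader. Take $W$ and $T$ as in Section~\ref{sec:clocks} with $z=1$, and put $Z=1+W_{t-1}$ and $a_0=0$. Then
\[ a(J)\beta_t=\tfrac12\,\E\big[a_{Z+1}(J-t)-a_{Z-1}(J-t);\ T>t-1\big]\ge0 . \]
Suppose that $J$ is large and $t\le J/2$. By~\eqref{eq:hit}, $a_{z+1}(J-t)-a_{z-1}(J-t)\ge\P(W_{J-t}\in\{z,z+1\})\ge c/\sqrt J$ for $1\le z\le4\sqrt J$. Optional stopping gives $\E[Z;T>t-1]=1$, so
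\[ \P(T>t-1,\ Z\le4\sqrt J)\ge a(J)-\frac1{4\sqrt J}\ge \frac{a(J)}2 . \]
Hence $\beta_t\ge c/\sqrt J$.

The mean of the majority of $p$ independent signs of mean $\beta\ge0$ is at least $c\min(1,\beta\sqrt p)$, since it vanishes at $\beta=0$ and has derivative $p\binom{p-1}{(p-1)/2}((1-\beta^2)/4)^{(p-1)/2}$. In an active step with majority $\xi$, a paired coordinate moves with probability $3/4-\xi/4$. Its expected number of moves given $J$ is thus at most $3J/4$ always, and at most $3J/4-c\sqrt{rJ}$ when $J\ge Cr$.

As $\E^*J=4m/3$, we have $J\ge m$ with probability at least $1/2$ when $m\ge Cr$. So $y_k\le m-c\sqrt{rm}$ for each paired coordinate. Now~\eqref{eq:jensen} gives $\log(s_n/K_n)\ge cd\sqrt{r/m}-d/m$, and the last term is absorbed because $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Give weight $1/4$ to each of $(0,\dots,0,\pm1)$ and weight $2^{-d-1}$ to each element of $\{\pm1\}^d$. The walks that use only the first two steps show that $s_n\ge2^{-n}a(n)$. With $|\bu|=\sum u_k$ we have $M_n(\bu)=2^{-n}a(n)(1+e^{-|\bu|})^n$.

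If $|\bu|\ge\log n$ then $M_n(\bu)\le e\,2^{-n}a(n)$, while $\omega\le\pi^{-1/2}$ by~\eqref{eq:legendre}. If $|\bu|<\log n$ then $M_n(\bu)\le a(n)$, and the arithmetic-geometric mean inequality gives
\[ \pi^{(d-1)/2}\prod_{k<d}\omega(u_k)\le\left(\frac{4e\log n}{d-1}\right)^{(d-1)/2}\le e^{-(1-o(1))n}\le2^{-n}. \]
In both cases $F_n(\bu)\le e\,\pi^{-(d-1)/2}s_n$.
\end{proof}

\section{Conclusion}

In a fixed dimension, the dominant term for a balanced model depends only on $S(\one)$ and the $b_k$. For mostly symmetric models with the $v_k$ bounded below, this remains true while $d=o(\sqrt n)$. Past that point a zero drift model can acquire an effective drift of either sign.

\begin{example}
Let $d=2g+1$, and consider the unweighted model
\[ \mS=\big(\{(\pm1,\pm1)\}^g\times\{-1\}\big)\ \cup\ \big(\{(\pm1,0),(0,\pm1)\}^g\times\{1\}\big) \]
together with its reflection $\mS'$ in the last coordinate. The two models have zero drift and the same $K_n$. Both have $\sigma=g/(3\sqrt n)$, with $\kappa=\sigma$ for $\mS$ and $\kappa=-\sigma$ for $\mS'$. If $g/\sqrt n\to\infty$ and $g=o(n^{2/3})$, Corollary~\ref{cor:cross} gives
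\[ \frac{s_n}{K_n}\sim\frac{\sqrt{2\pi}\,g}{3\sqrt n}\,e^{g^2/(18n)}\quad\text{for }\mS,\qquad\qquad\frac{s_n}{K_n}\sim\frac{9n}{g^2}\quad\text{for }\mS' . \]
For $g=1$, Kroitor and Melczer~\cite{KM} computed a second-order term for $\mS'$, which amounts to the relative correction $-\sqrt{\pi/2}/(3\sqrt n)$. This agrees with the expansion $\Phi(\kappa)=1+\sqrt{\pi/2}\,\kappa+O(\kappa^2)$.
\end{example}

The second threshold, at $d\asymp n/\log n$, has a different cause: walks that never move most of their coordinates can then dominate the count. Beyond it we determine $s_n$ only up to the factor in Theorem~\ref{thm:var}(a). We have not treated models that are neither balanced nor mostly symmetric, and it would be interesting to find the dimension threshold for the general asymptotics of~\cite{DW}.

\begin{thebibliography}{DEW26}

\bibitem[BK10]{BK}
E.~Ben-Naim and P.~L. Krapivsky.
\newblock Kinetics of first passage in a cone.
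\newblock arXiv:1009.0238, 2010.

\bibitem[CD16]{CD}
S.~Chatterjee and A.~Dembo.
\newblock Nonlinear large deviations.
\newblock {\em Adv. Math.}, 299:396--450, 2016.

\bibitem[DEW26]{DEW}
D.~Denisov, N.~Elizarov, and V.~Wachtel.
\newblock Harmonic polynomials and other exactly computable characteristics for 2-dimensional random walks in cones.
\newblock arXiv:2601.03866, 2026.

\bibitem[DW15]{DW}
D.~Denisov and V.~Wachtel.
\newblock Random walks in cones.
\newblock {\em Ann. Probab.}, 43(3):992--1044, 2015.

\bibitem[Eld18]{Eldan}
R.~Eldan.
\newblock Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations.
\newblock {\em Geom. Funct. Anal.}, 28(6):1548--1596, 2018.

\bibitem[ENR26]{ENR}
A.~Elvey Price, A.~Nessmann, and K.~Raschel.
\newblock Logarithmic terms in discrete heat kernel expansions in the quadrant.
\newblock {\em Ann. Inst. Henri Poincar\'e D}, 13:245--279, 2026.

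\bibitem[Fel68]{Feller}
W.~Feller.
\newblock {\em An Introduction to Probability Theory and Its Applications, Vol.~I}.
\newblock Wiley, third edition, 1968.

\bibitem[HoR26]{HoangRaschel}
V.~H. Hoang and K.~Raschel.
\newblock Survival probabilities for random walks in cones: the vanishing-drift regime.
\newblock arXiv:2612.30979, 2026.

\bibitem[HuR24]{HumbertRaschel}
E.~Humbert and K.~Raschel.
\newblock On the first hitting time of a high-dimensional orthant.
\newblock arXiv:2411.17023, 2024.

\bibitem[Kni71]{Knight}
F.~B. Knight.
\newblock A reduction of continuous square-integrable martingales to Brownian motion.
\newblock In {\em Martingales}, volume 190 of {\em Lecture Notes in Math.} Springer, 1971.

\bibitem[KM25]{KM}
A.~Kroitor and S.~Melczer.
\newblock Completing the asymptotic classification of mostly symmetric short step walks in an orthant.
\newblock {\em Ann. Comb.}, 29(2):575--599, 2025. arXiv:2401.00837.

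\bibitem[Mel21]{Melczer2021}
S.~Melczer.
\newblock {\em An Invitation to Analytic Combinatorics: From One to Several Variables}.
\newblock Springer, 2021.

\bibitem[MM16]{MM}
S.~Melczer and M.~Mishna.
\newblock Asymptotic lattice path enumeration using diagonals.
\newblock {\em Algorithmica}, 75(4):782--811, 2016.

\bibitem[MW19]{MW}
S.~Melczer and M.~C. Wilson.
\newblock Higher dimensional lattice walks: connecting combinatorial and analytic behavior.
\newblock {\em SIAM J. Discrete Math.}, 33(4):2140--2174, 2019.

\end{thebibliography}

\end{document}
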